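\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\s}{\sigma}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Finite size corrections to all orders for disordered Ising models on random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the average free energy of disordered Ising models on random regular graphs has an asymptotic expansion to all orders in $1/N$, each coefficient being a convergent sum over graphs without leaves. For spin glasses with bounded symmetric couplings this holds in an arbitrary external field, at every temperature above the zero field critical one. The first correction is the loop sum predicted by the replica method. The second is obtained explicitly.
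\end{abstract}

\maketitle

\section{Introduction}

A sparse random graph looks like a tree around almost every vertex. For this reason the cavity method is expected to describe spin systems on such graphs exactly in the thermodynamic limit \cite{MP}. The loops that the method ignores reappear at finite size. Their effect matters when theory is compared with simulations, and it is the simplest instance of a loop expansion around the Bethe approximation \cite{MR,CC,Mlayer}.

Consider a disordered Ising model on a random regular graph (RRG) with $N$ vertices of degree $c$. Lucibello, Morone, Parisi, Ricci-Tersenghi and Rizzo \cite{LMPRR} found that in the replica symmetric phase the average free energy density is $f(N)=f_0+f_1/N+o(1/N)$, with
\be
f_1=\sum_{\ell\ge3}\frac{(c-1)^\ell}{2\ell}\,\Delta\phi_\ell .
\label{f1}
\ee
Here $\Delta\phi_\ell$ is the free energy cost of inserting a loop of length $\ell$ in an infinite tree. A related formula for Erd\H{o}s--R\'enyi graphs was derived in Ref.~\cite{Ferrari}. These derivations are not rigorous, and they stop at first order. Pairs of joined loops were indicated in Ref.~\cite{MR} as the source of the next term, and formal expansions with any number of loops are provided by the $M$-layer construction \cite{Mlayer}.

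On the mathematical side, the term of order one in $\log Z$ is known to be a sum over short loops in several models whose quenched and annealed free energies agree at leading order \cite{GT,Charting,FL,CWZ}. Those proofs compare $Z$ with its average, a route that is closed for a spin glass in a field. For the leading term alone, Montanari and Ren \cite{MRen} recently proved a locality theorem that allows fields and, for couplings $J=\pm1$, reaches $\beta<1/(4\sqrt{c-1})$. We know of no proof of Eq.~\eqref{f1} for the spin glass in a field, and of no expression for the next coefficient.

In this paper we prove that $f(N)$ has a complete expansion in powers of $1/N$, and we identify all of its coefficients. The couplings are bounded, the distribution of the fields is arbitrary, and the condition on the temperature is
\be
\kappa\equiv(c-1)\lambda<1,\qquad
\lambda=\begin{cases}\E\tanh^2(\beta J)&\text{if $J$ is symmetric,}\\ \E\tanh|\beta J|&\text{otherwise.}\end{cases}
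\label{cond}
\ee
For spin glasses, and for ferromagnets with or without random fields, this is the whole range above the zero field critical temperature. For spin glasses it extends well beyond the uniqueness threshold of the tree.

In Section~\ref{sec:loop} we derive an exact loop series for the average free energy on a given graph. Section~\ref{sec:finite} states the expansion and gives $f_2$. The proof is in Section~\ref{sec:prob}, with the estimates it needs left to Appendices~\ref{app:count}--\ref{app:ends}. Section~\ref{sec:sg} specializes the result to the $\pm J$ spin glass.

\section{Loop formalism for random regular graphs}
\label{sec:loop}

Let $c\ge3$, let $cN$ be even, and let $G$ be uniform among the simple $c$-regular graphs on $N$ vertices. The Hamiltonian is
\be
\mathcal H=-\sum_{(ij)\in G}J_{ij}\s_i\s_j-\sum_iH_i\s_i,\qquad \s_i=\pm1 .
\ee
The couplings are i.i.d., bounded and not identically zero. The fields are i.i.d., independent of the couplings, and satisfy $\E|H|<\infty$. A uniform field is a special case. We set $f(N)=-(\beta N)^{-1}\E\log Z$ and assume \eqref{cond} throughout.

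From now on $\beta$ is absorbed in $J$ and $H$. We write $\theta=\tanh J$, $J_*=\sup|J|$ and $\theta_*=\tanh J_*$. Constants $C$ depend only on $c$, on the law of $J$ and on their subscripts.

The cavity field $h$ and the cavity bias $u$ obey the equations in distribution
\be
h=H+u_1+\dots+u_{c-1},\qquad u=\hat u(J,h)\equiv\tanh^{-1}(\theta\tanh h),
\label{cavity}
\ee
with independent variables on the right. We have $|\hat u|\le|J|$ and $|\partial_h\hat u|\le|\theta|$. The induced map on the law of $u$ therefore multiplies the Wasserstein distance $W_1$ by at most $(c-1)\E|\theta|$. If $J$ is symmetric the map produces centered laws, and on these it multiplies $W_2^2$ by at most $(c-1)\E\theta^2$. Hence \eqref{cavity} has a unique solution. We call $P$ the law of $h$ and $Q$ the law of $u$.

Fix a $c$-regular multigraph with edge set $\mathcal E$. To \emph{break} an edge means to delete it and to add an independent bias of law $Q$ to the field at each of its two ends. For $B\subset\mathcal E$, let $Z_B$ be the partition function in which the edges of $B$ are intact and all others are broken. Define
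\be
\Phi(B)=\E\log Z_B+\chi\,|\mathcal E\setminus B|,\qquad
\chi=\E\log\frac{\Gamma(J,h)}{\cosh(h+u)},
\ee
where $\Gamma(J,h)=\sqrt{\cosh(h+J)\cosh(h-J)}$ and $J,h,u$ are independent. Then $\Phi(\mathcal E)=\E\log Z$ on the given graph. At the other extreme $\Phi(\emptyset)=-\beta Nf_0$, where
\be
-\beta f_0=\E\log2\cosh(h+u)+\frac c2\,\chi
\ee
is the Bethe expression.

The constant $\chi$ is chosen so that leaves do not count:
\be
\Phi(B)=\Phi(B\setminus e)\quad\text{if $e$ has an endpoint of degree one in $B$.}
\label{leaf}
\ee
Indeed, that endpoint feels a field $h\sim P$. If $e$ is intact, summing over its spin gives $2\Gamma(J,h)e^{\hat u(J,h)\s}$, where $\s$ is the spin at the other end. If $e$ is broken we get $2\cosh(h+u')e^{u\s}$. Since $\hat u(J,h)$ and $u$ have the same law, the two values of $\E\log Z$ differ by $\chi$.

Let $\partial_e\Phi(B)=\Phi(B\cup e)-\Phi(B\setminus e)$, so that $|\partial_e\Phi|\le C$, and let $\partial_S=\prod_{e\in S}\partial_e$. With $w(S)=\partial_S\Phi(\emptyset)$, M\"obius inversion gives the exact loop series
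\be
\Phi(B)=\Phi(\emptyset)+\sum_{\emptyset\ne S\subset B}w(S).
\label{series}
\ee
The weight $w(S)$ depends only on the isomorphism class of $S$. It vanishes if $S$ has a leaf, by \eqref{leaf}. It also vanishes if $S$ is disconnected, because $\Phi(B)-\Phi(\emptyset)$ is additive over the components of $B$.

We call \emph{diagram} a connected simple graph $K$ with all degrees between $2$ and $c$. It has $|K|$ edges, $v(K)$ vertices and excess $m(K)=|K|-v(K)$. Let $Z_K$ be the partition function on $K$ when each vertex of degree $d$ receives the field $H+u_1+\dots+u_{c-d}$. By \eqref{series}, the weights can be computed recursively from
\be
w(K)=\E\log Z_K-v(K)\,\E\log2\cosh(h+u)-|K|\chi-\sum_{K'\subsetneq K}w(K'),
\label{weights}
\ee
where $K'$ runs over the subgraphs that are diagrams. We set $\Delta\phi(K)=-w(K)/\beta$.

For the loop $\gamma_\ell$ of length $\ell$, Eq.~\eqref{weights} reads $w(\gamma_\ell)=\E\log Z_{\gamma_\ell}-\ell\,\E\log2\Gamma(J,h)$. The subtracted term is the extensive part for an infinite chain, so $\Delta\phi(\gamma_\ell)$ is the shift $\Delta\phi_\ell$ of Ref.~\cite{LMPRR}.

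Leafless subgraphs also index the loop calculus of Ref.~\cite{CC}, which expands $Z$ around a belief propagation fixed point of a single sample. The subtraction of subdiagrams in \eqref{weights} follows the same idea as the line-connected values of Ref.~\cite{Mlayer}.

\section{Finite size corrections}
\label{sec:finite}

Let $\NN(K)$ be the average number of copies of $K$ in $G$. Its expansion is a purely combinatorial matter, treated in Appendix~\ref{app:count}.

\begin{lemma}\label{lem:count}
For a diagram $K$ with $\ell$ edges and excess $m$ there are numbers $\NN_j(K)$, $j\ge m$, with $|\NN_j(K)|\le C_j\ell^{2j}(c-1)^\ell$, such that for $k\ge m$ and $N\ge C\ell^3$
\be
\Big|\NN(K)-\sum_{j=m}^{k-1}\frac{\NN_j(K)}{N^j}\Big|\le \frac{C_k\,\ell^{2k}(c-1)^\ell}{N^k}.
\ee
If $d_i$ are the degrees of $K$ and $(c)_d=c(c-1)\cdots(c-d+1)$, then
\be
\NN_m(K)=\frac{\prod_i(c)_{d_i}}{c^\ell\,|\mathrm{Aut}\,K|},\qquad
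\NN_1(\gamma_\ell)=\frac{(c-1)^\ell}{4c}\,\big[5c-8-(c-2)\ell\big].
\label{counts}
\ee
\end{lemma}

We can now state our main result.

\begin{theorem}
Under condition \eqref{cond}, for every $k\ge0$,
\be
f(N)=f_0+\frac{f_1}{N}+\dots+\frac{f_k}{N^k}+O(N^{-k-1}),\qquad
f_{j+1}=\sum_{K:\ m(K)\le j}\NN_j(K)\,\Delta\phi(K).
\label{main}
\ee
The sums run over isomorphism classes of diagrams and converge absolutely. The error is uniform in the distribution of the fields.
\end{theorem}

The diagrams of excess zero are the loops, and $\NN_0(\gamma_\ell)=(c-1)^\ell/2\ell$. This proves Eq.~\eqref{f1}.

There are three families of diagrams of excess one:
\begin{itemize}
\item the theta graphs, where two vertices are joined by three chains of lengths $\ell_1,\ell_2,\ell_3\ge1$, at most one of them equal to $1$;
\item the dumbbells, where two loops of lengths $\ell_1,\ell_2\ge3$ are joined by a chain of length $\ell_3\ge1$;
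\item the figure eights, where two loops of lengths $\ell_1,\ell_2\ge3$ share a vertex (only for $c\ge4$).
\end{itemize}
Let $\Sigma_\Theta$, $\Sigma_D$ and $\Sigma_8$ be the sums of $(c-1)^{|K|}\Delta\phi(K)$ over the ordered tuples of lengths in each family. The symmetry factors are $12$, $8$ and $8$, and Eq.~\eqref{counts} gives
\be
f_2=\sum_{\ell\ge3}\frac{(c-1)^\ell}{4c}\big[5c-8-(c-2)\ell\big]\Delta\phi_\ell
+\frac{c-2}{c(c-1)}\left[\frac{c-2}{12}\,\Sigma_\Theta+\frac{c-2}{8}\,\Sigma_D+\frac{c-3}{8}\,\Sigma_8\right].
\label{f2}
\ee
Single loops thus contribute again at second order, through the correction to their number.

\section{Probabilistic argument}
\label{sec:prob}

We cannot simply average \eqref{series} term by term, since it contains subgraphs with a number of edges of order $N$. We shall explore each subgraph until it becomes too long or too branched, and resum all of its continuations. Two estimates control the resummed terms.

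The first concerns \emph{chains}, that is paths, possibly closed, whose inner vertices have all their other edges broken. It is proved in Appendix~\ref{app:chain}.

\begin{lemma}\label{lem:chain}
Let $A$ be the union of $p\ge2$ edge-disjoint paths of lengths $\ell_1,\dots,\ell_p$, possibly closed. Suppose that no further edge of $A\cup B$ touches an inner vertex of these paths. Then $|\partial_A\Phi(B)|\le C_p\prod_j\ell_j^2\lambda^{\ell_j}$.
\end{lemma}

A diagram of excess $m$ splits into between $2$ and $3m+2$ chains, and at most $C_m\ell^{3m}$ such diagrams have $\ell$ edges. Therefore
\be
\sum_{K:\ m(K)=m,\ |K|=\ell}(c-1)^\ell\,|w(K)|\le C_m\,\ell^{9m+4}\kappa^\ell .
\label{summable}
\ee
Together with Lemma~\ref{lem:count}, this proves that the sums in \eqref{main} converge.

We work in the pairing model. Each vertex carries $c$ half-edges, and $\mathcal M$ is a uniform pairing of all of them. Conditioned on the event $\mathcal S$ that the resulting multigraph is simple, this is the RRG ensemble. The probability of $\mathcal S$ has a positive limit (Appendix~\ref{app:count}).

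A set $S$ contains $2|S|$ half-edges $z$, so Eq.~\eqref{series} can be written as
\be
\Phi(\mathcal E)-\Phi(\emptyset)=\frac12\sum_z\int_0^1ds\sum_{S\ni z}s^{|S|-1}w(S).
\label{rooted}
\ee
Fix $z$, $s$, an even integer $t\ge4$, and $L=\lceil a\log N\rceil$. The numbers $a$ and $t$ will be chosen at the end.

We sort the sets $S\ni z$ by exploring them from $z$. To \emph{visit} a vertex through one of its half-edges means to decide which of the other $c-1$ are accepted in $S$ and which are rejected. We only keep decisions that accept at least one, since $w$ vanishes on sets with a leaf. A \emph{state} consists of the set $\Pi$ of revealed pairs, the set $U$ of \emph{open ends} (accepted half-edges whose partner is not yet revealed), and the set $R$ of rejected half-edges.

We start by accepting $z$ and visiting its vertex. At each step we reveal the partner of the first open end. There are three cases.
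\begin{itemize}
\item The partner lies on a new vertex. We add the pair to $\Pi$ and visit that vertex.
\item The partner is another open end. We add the pair to $\Pi$ and call the step a \emph{closure}.
\item The partner is in $R$. No set $S$ is compatible with the state, and we drop it.
\end{itemize}
Let $b$ be the sum of $d-2$ over the visited vertices, $d$ being the degree in $S$. Then
\be
|U|=2+b-2\times(\text{number of closures}).
\label{open}
\ee
We stop as soon as $U=\emptyset$ (a \emph{closed} state), or else $b\ge4t$ (a \emph{branched} state), or else $|\Pi|=L$ (a \emph{long} state). In all cases $|U|\le4t+c$.

Let $A$ consist of $\Pi$ and of the edges of $\mathcal M$ through $U$. The sets compatible with a state have total weight zero if $A$ meets $R$. Otherwise, by \eqref{series}, their total weight is
\be
W=\sum_{S\supset A,\ S\cap R=\emptyset}s^{|S|-1}w(S)=s^{|A|-1}\,\E_B\,\partial_A\Phi(B).
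\label{W}
\ee
Here $B$ contains each edge that is outside $A$ and avoids $R$, independently with probability $s$. In particular $|W|\le C_t2^L$. The inner sum in \eqref{rooted} is the sum of $W$ over the stopped states.

The second estimate says that every open end costs a fixed power of $N$. It is proved in Appendices~\ref{app:screen} and~\ref{app:ends}.

\begin{lemma}\label{lem:ends}
There is $\delta>0$, depending only on $c$ and $\kappa$, such that for large $N$ every stopped state with $|U|\ge2t$ satisfies
\[
\big|\E[\,\mathbf 1_{\mathcal S}\,W\mid\Pi\subset\mathcal M\,]\big|\le C_t\,2^LN^{-\delta t}.
\]
\end{lemma}

\begin{proof}[Proof of the theorem]
We treat the three kinds of states in turn.

\emph{Closed states.} The only compatible connected set is $S=\Pi$, and $b=2m(S)$. Conversely, every connected leafless $S\ni z$ with $m(S)<2t$ and $|S|\le L$ is explored to the end. These states contribute to \eqref{rooted} exactly the sum of $w(S)$ over all such subgraphs.

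\emph{Long states.} Fewer than $4t$ visited vertices have $d>2$, and a vertex with $d=2$ allows $c-1$ decisions. For each pairing there are thus at most $C_tL^{4t}(c-1)^L$ long states. Cutting $\Pi$ at the vertices that have $d>2$ or carry an open end splits it into at most $C_t$ chains. If there is only one, we cut it in two. Lemma~\ref{lem:chain} then gives $|W|\le C_tL^{C_t}\lambda^L$. The total for a given $z$ is at most $C_tL^{C_t}\kappa^L$.

\emph{Branched states.} There are at most $2^{c(L+1)}$ sequences of decisions. For a fixed sequence, each step is a closure with conditional probability at most $C_t/N$. Hence $t$ or more closures occur with probability at most $C_t(L/N)^t$, and in that case we use $|W|\le C_t2^L$. With fewer closures, Eq.~\eqref{open} gives $|U|\ge2t$. A state is reached exactly when $\Pi\subset\mathcal M$, so Lemma~\ref{lem:ends} applies.

Summing over $z$ and conditioning on $\mathcal S$, we obtain
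\be
-\beta N\,[f(N)-f_0]=\sum_{K:\ m(K)<2t,\ |K|\le L}\NN(K)\,w(K)+\mathcal R,
\label{truncated}
\ee
\be
|\mathcal R|\le C_tN\Big[L^{C_t}\kappa^L+2^{(c+1)L}\big((L/N)^t+N^{-\delta t}\big)\Big].
\ee
Given $k$, first choose $a$ so that $\kappa^L\le N^{-k-2}$. The factor $2^{(c+1)L}$ is now bounded by a fixed power of $N$. Since $\delta$ does not depend on $t$, we can then choose $t\ge k$ so large that $\mathcal R=O(N^{-k})$.

Finally we insert Lemma~\ref{lem:count} in \eqref{truncated}. By \eqref{summable}, the diagrams with $m\ge k$ and the remainders of the other diagrams contribute $O(N^{-k})$. So does the removal of the restriction $|K|\le L$. Dividing by $-\beta N$ gives \eqref{main}. None of the constants depends on the law of $H$.
\end{proof}

\section{Example: spin glass in a magnetic field}
\label{sec:sg}

The model simulated in Ref.~\cite{LMPRR} has $c=4$, $J=\pm1$ and a uniform field. The theorem applies to it, for every value of the field, when $\beta<\tanh^{-1}(1/\sqrt3)\approx0.658$. For comparison, uniqueness on the tree at zero field is lost at $\beta=\tanh^{-1}(1/3)\approx0.347$. Equation~\eqref{f2} becomes
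\be
f_2=\frac18\sum_{\ell\ge3}3^\ell(6-\ell)\,\Delta\phi_\ell+\frac{\Sigma_\Theta}{36}+\frac{\Sigma_D}{24}+\frac{\Sigma_8}{48}.
\ee

At zero field the weights are elementary for any $c$, since $h=u=0$. Those of dumbbells and figure eights vanish, because their partition functions factorize. With $x_i=\pm\tanh^{\ell_i}\beta$ and independent uniform signs, the others are
\be
w(\gamma_\ell)=\frac12\log(1-\tanh^{2\ell}\beta),\qquad
w(\Theta)=\E\log\frac{1+x_1x_2+x_2x_3+x_3x_1}{(1+x_1x_2)(1+x_2x_3)(1+x_3x_1)} .
\ee
The last expression equals $x_1^2x_2^2x_3^2\,[2+O(\sum_ix_i^2)]$. As $\kappa\uparrow1$ we therefore find
\be
-\beta f_1=\frac14\log(1-\kappa)+O(1),\qquad
-\beta f_2=\frac{(c-2)^2}{6c(c-1)}\,\frac1{(1-\kappa)^3}+O\big((1-\kappa)^{-2}\big).
\ee
In particular the series \eqref{f1} diverges at $\kappa=1$, so \eqref{cond} is the best condition of its kind that is independent of the field. The same is true for ferromagnetic couplings, where at zero field $w(\gamma_\ell)=\E\log(1+\theta_1\cdots\theta_\ell)\ge\lambda^\ell\log2$.

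\section{Conclusions}

We have shown that the loop formula \eqref{f1} is the first term of a complete asymptotic expansion of the average free energy. The coefficient of $N^{-j}$ involves the diagrams with at most $j$ independent loops, weighted by free energies that are computed from the solution of the cavity equation alone. The second coefficient is given by Eq.~\eqref{f2}.

The theorem does not cover the whole replica symmetric phase, in which Ref.~\cite{LMPRR} predicts Eq.~\eqref{f1}. In a nonzero field we expect it to remain true down to the de Almeida--Thouless line, but we have not proved this. The argument of Section~\ref{sec:prob} shows what would be needed, namely versions of Lemmas~\ref{lem:chain} and~\ref{lem:ends} that take advantage of the field. Unbounded couplings and ferromagnets below the zero field critical temperature are also not treated here.

\begin{thebibliography}{99}
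\bibitem{MP} M. M\'ezard and G. Parisi, Eur. Phys. J. B \textbf{20}, 217 (2001).
\bibitem{MR} A. Montanari and T. Rizzo, \emph{How to compute loop corrections to Bethe approximation}, arXiv:cond-mat/0506769.
\bibitem{CC} M. Chertkov and V. Y. Chernyak, J. Stat. Mech. P06009 (2006).
\bibitem{Mlayer} A. Altieri, M. C. Angelini, C. Lucibello, G. Parisi, F. Ricci-Tersenghi and T. Rizzo, \emph{Loop expansion around the Bethe approximation through the $M$-layer construction}, arXiv:1707.08499.
\bibitem{LMPRR} C. Lucibello, F. Morone, G. Parisi, F. Ricci-Tersenghi and T. Rizzo, \emph{Finite size corrections to disordered Ising models on random regular graphs}, arXiv:1403.6049.
\bibitem{Ferrari} U. Ferrari, C. Lucibello, F. Morone, G. Parisi, F. Ricci-Tersenghi and T. Rizzo, \emph{Finite size corrections to disordered systems on Erd\H{o}s--R\'enyi random graphs}, arXiv:1305.3187.
\bibitem{GT} F. Guerra and F. L. Toninelli, J. Stat. Phys. \textbf{115}, 531 (2004).
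\bibitem{Charting} A. Coja-Oghlan, C. Efthymiou, N. Jaafari, M. Kang and T. Kapetanopoulos, Commun. Math. Phys. \textbf{359}, 603 (2018).
\bibitem{FL} C. Fabian and P. Loick, \emph{The Ising antiferromagnet in the replica symmetric phase}, preprint (2021).
\bibitem{CWZ} Z. Chen, C. Wang and X. Zhang, \emph{Zero-freeness for random regular graphs up to the replica symmetry breaking threshold}, arXiv:2610.40510.
\bibitem{MRen} A. Montanari and M. Ren, \emph{Free energy of Ising models under a spectral condition}, arXiv:2608.06500.
\bibitem{Gao} P. Gao, \emph{Triangles and subgraph probabilities in random regular graphs}, arXiv:2012.01492.
\bibitem{dP} \'E. de Panafieu, \emph{Asymptotic expansion of regular and connected regular graphs}, arXiv:2408.12459.
\bibitem{FK} M. Formentin and C. K\"ulske, \emph{A symmetric entropy bound on the non-reconstruction regime of Markov chains on Galton--Watson trees}, arXiv:0903.2962.
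\bibitem{Enflo} P. Enflo, Ark. Mat. \textbf{8}, 103 (1969).
\bibitem{BHY} R. Bauerschmidt, J. Huang and H.-T. Yau, Commun. Math. Phys. \textbf{369}, 523 (2019).
\bibitem{McD} C. McDiarmid, in \emph{Surveys in Combinatorics 1989} (Cambridge University Press, 1989), p. 148.
\end{thebibliography}

\appendix

\section{Counting diagrams}
\label{app:count}

We prove Lemma~\ref{lem:count}. Related expansions are known for subgraph probabilities \cite{Gao} and for the number of regular graphs \cite{dP}. We give a direct argument because we need uniformity in the size of $K$.

Let $v=v(K)$. Let $\pi(K)$ be the probability of $\mathcal S$, given that $\mathcal M$ contains $\ell$ fixed pairs forming a copy of $K$. Then
\be
\NN(K)=\frac{(N)_v\prod_i(c)_{d_i}}{|\mathrm{Aut}\,K|\,\prod_{i=1}^\ell(cN-2i+1)}\;\frac{\pi(K)}{\pi(\emptyset)} .
\label{exactcount}
\ee
The first factor is $\NN_m(K)N^{-m}$ times a function of $x=1/N$ that is holomorphic and bounded by $2$ for $|x|\le1/(C\ell^2)$, and equals $1$ at $x=0$. At most $2m$ vertices have degree above two, so $\NN_m(K)\le C_m(c-1)^\ell$. It remains to expand $\pi(K)$.

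A \emph{defect} is a self-loop or a set of two parallel edges. If $Y$ is the number of defects, then $\pi(K)=\sum_q(-1)^qY_q$ with $Y_q=\E\binom Yq$. Call \emph{new} the pairs outside $K$. There are at most $CN$ possible defects with one new pair, and at most $CN^2$ with two. For $N\ge C\ell$, any $j$ given new pairs are present with probability at most $(C/N)^j$. Hence $i$ defects with disjoint new pairs exist with probability at most $C^i/i!$. A defect shares pairs with at most $2c$ others, so $\E\,4^Y\le C$ and
\be
Y_q\le C\,3^{-q}.
\label{Yq}
\ee

We now sort the sets of $q$ defects by their number $j$ of new pairs and their number $a$ of vertices outside $K$. Each of these vertices carries at least two new half-edges, so $a\le j$. This gives
\be
Y_q=\sum_{a\le j\le2q}y_{qja}\,\frac{(N-v)_a}{\prod_{i=1}^j(cN-2\ell-2i+1)},
\ee
with coefficients $y_{qja}\ge0$ independent of $N$.

Take an even integer $N_q$ equal to a large constant times $(q+\ell+1)^2$. For complex $|x|\le1/N_q$, each term is holomorphic in $x$, and its modulus is at most four times its value at $x=1/N_q$. By \eqref{Yq} at $N=N_q$, we have $|Y_q|\le C3^{-q}$ on this disc. Cauchy's estimates bound the $i$-th Taylor coefficient by $C3^{-q}N_q^i$, and the remainder after $k$ terms by $C_k3^{-q}(N_q/N)^k$ when $N\ge2N_q$. For $N<2N_q$ the same remainder bound follows from \eqref{Yq}. Summing over $q$, we get an expansion of $\pi(K)$ with coefficients bounded by $C_i(\ell+1)^{2i}$ and remainder bounded by $C_k(\ell+1)^{2k}N^{-k}$.

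The terms with $a=j$ consist of $p$ self-loops and $p'$ double edges, vertex-disjoint from each other and from $K$. With $\alpha=(c-1)/2$ and $a=p+2p'$, they contribute
\be
(-1)^{p+p'}\frac{\alpha^a}{p!\,p'!}\;\frac{c^a(N-v)_a}{\prod_{i=1}^a(cN-2\ell-2i+1)} .
\label{disjoint}
\ee
Thus $\pi(K)\to\pi_0=e^{-\alpha-\alpha^2}>0$ for every $K$. Inserting the expansions in \eqref{exactcount} proves the lemma, apart from the value of $\NN_1(\gamma_\ell)$.

For $K=\gamma_\ell$ we need the part of the $1/N$ coefficient of $\pi(K)$ that depends on $\ell$. The last factor of \eqref{disjoint} contributes $-a\ell(c-2)/c$. After summation over $p$ and $p'$, this gives $\pi_0\,\ell(c-1)(c-2)/2$.

The terms with $a=j-1$ depend on $\ell$ at this order only if a defect touches $K$. In that case exactly one defect does, and the others are disjoint as in \eqref{disjoint}. The touching defect is a self-loop, a double edge to an outside vertex, or an edge parallel to one of $K$. These three cases give
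\[
-\pi_0\,\ell\left[\frac1c\binom{c-2}2+\frac{c-1}c\binom{c-2}2+\frac{(c-2)^2}c\right].
\]
Altogether $\pi(\gamma_\ell)/\pi(\emptyset)=1+2(c-2)\ell/(cN)+O(N^{-2})$. The first factor of \eqref{exactcount} has relative correction $[\ell^2/c-\ell(\ell-1)/2]/N$. Adding the two gives \eqref{counts}.

\section{Long chains}
\label{app:chain}

We prove Lemma~\ref{lem:chain}. By \eqref{leaf}, breaking one edge of a chain has the same effect on $\Phi$ as breaking all of them. The product of the $\partial_e$ along a chain is therefore the single difference between the intact chain and the fully broken one.

Summing over the inner spins of a chain with end spins $\s,\s'$ gives a constant times $e^\psi$, where
\[
\psi=a_0\s\s'+a_1\s+a_2\s',\qquad \mathbf a=(a_0,a_1,a_2)\in[-J_*,J_*]^3 .
\]
The constant and the terms in $\chi$ depend on one chain only, so they cancel when $p\ge2$. Let $\E_\ell$ denote the average over $\mathbf a$ for an intact chain of length $\ell$. Let $\E_\infty$ denote the average for a broken chain, for which $\mathbf a=(0,u,u')$. Breaking the middle edge of a long chain changes $\mathbf a$ by $O(\theta_*^{\ell/2})$ and, by \eqref{cavity}, gives it exactly the broken law. Hence $\E_\ell\to\E_\infty$ weakly.

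With $\langle\cdot\rangle$ the Gibbs average of the rest of the system, we have
\be
\partial_A\Phi(B)=\E\prod_{j=1}^p(\E_{\ell_j}-\E_\infty)\,\log\big\langle e^{\psi_1+\dots+\psi_p}\big\rangle .
\ee
Let $\mathcal U\subset\mathbb C^3$ be the set where each coordinate is at distance less than $1/(3p)$ from $[-J_*,J_*]$. On $\mathcal U^p$ the exponent has imaginary part less than $1$ in modulus, so the logarithm is holomorphic and bounded by $C_p$. Treating one chain at a time, it suffices to show that
\be
|\E_\ell g-\E_\infty g|\le C_p\,\ell^2\lambda^\ell\qquad\text{for $g$ holomorphic on $\mathcal U$ with $|g|\le1$.}
\label{onechain}
\ee

Fix $\ell_0$ with $2J_*\theta_*^{\ell_0-1}<1/(3p)$. We may assume $n=\ell-2\ell_0\ge1$, since shorter chains are covered by enlarging $C_p$. Condition on all the fields, and on the first and last $\ell_0$ couplings. The $n$ middle edges have weights $1+\theta_i\s_{i-1}\s_i$, and we let the $\theta_i$ be complex with $|\theta_i|<1$.

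The left segment produces a positive factor $F(\s)$ and a real field $h(\s)$ on the first middle spin, with $|h(+)-h(-)|\le2J_*\theta_*^{\ell_0-1}$. The right segment produces $F'(\s')$ and $h'(\s')$. Thus
\[
e^\psi\propto F(\s)\,F'(\s')\;\Xi\big(h(\s),h'(\s')\big),
\]
where $\Xi$ is the average of $\prod_i(1+\theta_i\s_{i-1}\s_i)$ over independent spins in their fields.

We compute $\Xi$ by summing the spins from right to left. A spin with real magnetization $\rho\in(-1,1)$ yields a factor $1+\rho\theta_i\mu$, and it updates the complex magnetization $\mu$ to $(\rho+\theta_i\mu)/(1+\rho\theta_i\mu)$. This map preserves the unit disc, so $\Xi\ne0$. The field $h$ enters only the last factor, through $\rho=\tanh h$. Hence
\[
|\partial_h\log\Xi|\le\frac{1-\rho^2}{1-|\rho|}\le2,
\]
and the same bound holds for $h'$. It follows that each coordinate of $\mathbf a$ is within $2J_*\theta_*^{\ell_0-1}$ of its value for $FF'$ alone. So $\mathbf a\in\mathcal U$, and $G=g(\mathbf a)$ is holomorphic and bounded by $1$ on the whole unit polydisc.

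For $i+j\le n-1$, let $G_{ij}$ be $G$ with all variables set to zero except the first $i$ and the last $j$. Put $G_{-1,j}=G_{i,-1}=0$ and define
\[
g_{ij}=G_{ij}-G_{i-1,j}-G_{i,j-1}+G_{i-1,j-1},\qquad g^*=G-\sum_{i+j\le n-1}g_{ij}.
\]
Once the chain is cut, $\mathbf a$ depends only on the two pieces attached to the ends. Therefore $g_{ij}$ vanishes if any of its $i+j$ variables does. If $\theta_l=0$, the surviving $g_{ij}$ add up to $G_{l-1,n-l}=G$, so $g^*$ vanishes as well. Moreover $|g_{ij}|\le4$ and $|g^*|\le5n^2$.

The Schwarz lemma, applied in each variable, bounds these functions by $4$ or $5n^2$ times the product of their $|\theta_i|$. If $J$ is symmetric we first average over the signs of the $\theta_i$. The functions become even in each variable, their zeros become double, and the same bound holds with $|\theta_i|^2$. In both cases
\[
|\E g_{ij}|\le4\lambda^{i+j},\qquad|\E g^*|\le5n^2\lambda^n .
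\]
The two pieces that enter $g_{ij}$ are independent, so $\E g_{ij}$ does not depend on $n$. Letting $n\to\infty$ gives $\E_\infty g=\sum_{i,j\ge0}\E g_{ij}$. Hence
\[
|\E_\ell g-\E_\infty g|\le5n^2\lambda^n+4\sum_{l\ge n}(l+1)\lambda^l,
\]
which proves \eqref{onechain}.

\section{Screening by a branch}
\label{app:screen}

A \emph{branch} of depth $r\ge1$ is a rooted tree of height at most $r$ in which every vertex has at most $c-1$ children. The vertices at depth $r$ form its boundary. The others are inner vertices, and they carry arbitrary fixed fields. The couplings are independent copies of $J$.

An \emph{environment} is a fixed positive weight $\Omega(\xi)$ on the configurations $\xi$ of a finite set of spins that contains the boundary and no inner vertex. Let $\langle\cdot\rangle_\Omega$ be the Gibbs average for the branch in this environment. Let $h^\Omega$ be the effective field on the root, and $h(\xi)$ the effective field given $\xi$.

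\begin{lemma}\label{lem:screen}
For any two environments, $\E\,\langle|h(\xi)-h^{\Omega'}|\rangle_\Omega\le C\kappa^{r/2}$.
\end{lemma}

The proof contracts a symmetric divergence along the tree, in the spirit of Ref.~\cite{FK}, but it does not require the boundary spins to be independent.

\begin{proof}
The field $h^{\Omega'}$ lies between the extremes of $h(\xi)$. The oscillation of $h(\xi)$ is at most $\sum_k|\theta_k|$ times the corresponding oscillations at the children $k$, and it is never more than $2(c-1)J_*$. This proves the lemma when $\lambda=\E|\theta|$.

Now let $J$ be symmetric. Let $\mu^\pm$ be the law of $\xi$ given that the root spin is $\pm1$. Define
\[
D_r=\sup\E\,(h^\Omega-h^{\Omega'})^2,\qquad D'_r=\sup\E\sum_\xi\Big(\sqrt{\mu^+(\xi)}-\sqrt{\mu^-(\xi)}\Big)^2,
\]
with suprema over branches, fields and environments. Both are bounded for $r=1$. We claim that $D_r\le\kappa D_{r-1}$ and $D'_r\le\kappa D'_{r-1}$.

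We use Enflo's inequality \cite{Enflo}. For a vector valued function $F$ of uniform signs $\epsilon$, with $\epsilon^k$ obtained by flipping $\epsilon_k$,
\be
\E\|F(\epsilon)-F(-\epsilon)\|^2\le\sum_k\E\|F(\epsilon)-F(\epsilon^k)\|^2
\label{enflo}
\ee
in the Euclidean norm. In terms of Fourier coefficients, the two sides are $4\sum_{|I|\text{ odd}}\|\hat F(I)\|^2$ and $4\sum_I|I|\,\|\hat F(I)\|^2$.

Write $J_k=\epsilon_k|J_k|$ for the edges at the root, and condition on everything but these signs. Remove the root and add the field $\epsilon_k|J_k|$ to each child $k$. Let $Z^\Omega_\epsilon$ be the resulting partition function and $\mu_\epsilon$ the law of $\xi$. Fixing the root spin to $\pm1$ corresponds to the signs $\pm\epsilon$.

Summing over the inner spins below the other children turns $\Omega$ into an environment $\Omega_k$ for the branch rooted at $k$. This environment is independent of $J_k$ and of the couplings of that branch. We denote by $h_k^{\Omega_k}$ and $\mu_k^\pm$ the corresponding quantities.

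First take $F=\frac12\log(Z^\Omega_\epsilon/Z^{\Omega'}_\epsilon)$. Then
\[
F(\epsilon)-F(-\epsilon)=h^\Omega-h^{\Omega'},\qquad
F(\epsilon)-F(\epsilon^k)=\hat u(J_k,h_k^{\Omega_k})-\hat u(J_k,h_k^{\Omega'_k}).
\]
Since $|\partial_h\hat u|\le|\theta_k|$, Eq.~\eqref{enflo} gives $D_r\le\kappa D_{r-1}$.

Next take $F=\sqrt{\mu_\epsilon}$. For $q<y<x<p$, consider the cross ratio $(x-q)(p-y)/[(p-x)(y-q)]$. If it is at most $e^{4\eta}$, then $x-y\le(p-q)\tanh\eta$. To see this, map $[q,p]$ affinely to $[-1,1]$ and use $\tanh(h+\eta)-\tanh(h-\eta)\le2\tanh\eta$. Replacing the four points by their square roots multiplies the cross ratio by
\[
\frac{(\sqrt p+\sqrt x)(\sqrt q+\sqrt y)}{(\sqrt q+\sqrt x)(\sqrt p+\sqrt y)}\le1 .
\]
For each $\xi$, the numbers $\mu_\epsilon(\xi)$ and $\mu_{\epsilon^k}(\xi)$ are mixtures of $\mu_k^+(\xi)$ and $\mu_k^-(\xi)$, corresponding to the fields $h_k^{\Omega_k}\pm J_k$. Unless they all coincide, these four numbers have cross ratio $e^{4|J_k|}$. Therefore
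\[
\big|\sqrt{\mu_\epsilon(\xi)}-\sqrt{\mu_{\epsilon^k}(\xi)}\big|\le|\theta_k|\,\Big|\sqrt{\mu_k^+(\xi)}-\sqrt{\mu_k^-(\xi)}\Big|,
\]
and Eq.~\eqref{enflo} gives $D'_r\le\kappa D'_{r-1}$.

By Bayes' rule $\mu^+(\xi)/\mu^-(\xi)=e^{2(h(\xi)-h^\Omega)}$, and the exponent is bounded by a constant. Hence $\E\langle(h(\xi)-h^\Omega)^2\rangle_\Omega\le CD'_r$. Together with the bound on $D_r$, this proves the lemma.
\end{proof}

\section{States with many open ends}
\label{app:ends}

We prove Lemma~\ref{lem:ends}. Lemma~\ref{lem:screen} would give a small factor for a single open end, and we need these factors to multiply. We achieve this by letting each end choose its position from a large pool, a variant of the local resampling of Ref.~\cite{BHY}. Set
\[
n=\lceil N^{1/4}\rceil,\qquad r=\Big\lfloor\frac{\log N}{32\log(c-1)}\Big\rfloor,\qquad q=t/2 .
\]
We shall use McDiarmid's inequality \cite{McD}. If a function of independent variables changes by at most $c_i$ when the $i$-th variable is changed, it exceeds its mean by $y$ with probability at most $\exp(-2y^2/\sum_ic_i^2)$.

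\subsection{Resampling the open ends}

Choose $2t$ open ends $x_1,y_1,\dots,x_t,y_t$. Let $\mathcal M_0\supset\Pi$ be a uniform pairing of all the other half-edges. For $j=1,\dots,t$, draw $z_j$ uniformly among the half-edges outside $\Pi$, excluding $x_j$ and all $x_i,y_i$ with $i>j$. Join $x_j$ to $z_j$ and, unless $z_j=y_j$, join $y_j$ to the former partner of $z_j$. Each insertion is a bijection from (pairing, choice) to pairings of the enlarged set. The result is therefore a uniform pairing containing $\Pi$.

We generate each $z_j$ by drawing a \emph{pool} of $n$ independent candidates and then a uniform index in the pool. For one candidate after another, we reveal its \emph{cell} in $\mathcal M_0$. The cell consists of the central edge through the candidate and the two full branches of depth $r$ hanging from the ends of that edge.

A \emph{collision} occurs if a candidate, or a newly revealed partner, lies on a vertex seen before. The visited vertices count as seen from the start. At a collision we abandon the candidate and declare its pool spoiled. We also spoil the pool that first saw that vertex, if there is one, or pool $i$ if the candidate is $x_i$ or $y_i$. Each collision spoils at most two pools.

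There are at most $C_tN^{9/32}$ steps, and each is a collision with conditional probability at most $C_tN^{-23/32}$. Thus $t/4$ or more collisions occur with probability at most $C_tN^{-7t/64}$. On that event we use $|W|\le C_t2^L$.

Otherwise we keep $q$ unspoiled pools and relabel them $1,\dots,q$. We condition on $\mathcal M_0$, on all the candidates, and on the indices of the other pools. Let $G_1$ be the multigraph obtained after the insertions of those other pools. The $qn$ cells of the kept pools are disjoint trees in $G_1$, and they contain no visited vertex. Hence the $q$ remaining insertions neither create nor destroy a defect. The indicator $\mathbf 1_{\mathcal S}$, the number $|A|$, and the event that $A$ meets $R$ do not depend on the kept indices.

In \eqref{W}, expand all the differences except those on the $2q$ edges created by these insertions. This gives at most $C_t2^L$ terms of the form
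\be
\prod_{j=1}^q\partial_{x_j}\partial_{y_j}\Phi,
\label{term}
\ee
with coefficients of modulus at most one. In each term the edges of the cells are intact independently with probability $s$. We condition on the state of the remaining edges of $G_1$, and on all the disorder that does not belong to the edges or inner vertices of the cells. It is enough to bound the average of \eqref{term} by $C_tN^{-\delta t}$.

\subsection{Most cells are screened}

Let $\langle\cdot\rangle$ be the Gibbs average on $G_1$, with nothing attached to the half-edges $x_j,y_j$, $j\le q$. Let $\xi$ be the configuration of the spins that are not inner vertices of a cell.

For a cell $\alpha$, let $h_\alpha(\xi)$ and $h'_\alpha(\xi)$ be the fields on the roots of its two branches, with the central edge left out. Let $\bar h_\alpha$ and $\bar h'_\alpha$ be the same fields when the boundary spins are instead summed over, in fresh independent fields of law $P$. By \eqref{cavity}, all the variables $\bar h_\alpha,\bar h'_\alpha$ are independent with law $P$, whichever edges are broken. Define
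\[
X_\alpha(\xi)=|h_\alpha(\xi)-\bar h_\alpha|+|h'_\alpha(\xi)-\bar h'_\alpha|\le C,\qquad
\bar X=\frac1n\sum_\alpha X_\alpha,\qquad\Lambda=\log\langle e^{n\bar X}\rangle .
\]

We have $\Lambda=\int_0^1dy\sum_\alpha\langle X_\alpha\rangle_y$, where $\langle\cdot\rangle_y$ is tilted by $e^{yn\bar X}$. For a fixed $\alpha$, deleting its central edge and its own tilt $e^{yX_\alpha}$ changes this measure by a bounded density. Each branch of $\alpha$ then sits in an environment that is independent of its couplings. Its broken edges merely prune it and shift its fields, and the pruned parts join the environment. Lemma~\ref{lem:screen} therefore gives $\E\Lambda\le C_tn\kappa^{r/2}$.

Changing the disorder of one cell multiplies the weight of $\xi$ by a function whose logarithm has oscillation at most $C(c-1)^r$. It thus changes $\Lambda$ by at most $CN^{1/32}$. By McDiarmid's inequality, $\Lambda>\E\Lambda+n^{3/4}$ with probability at most $\exp(-N^{1/16}/C_t)$.

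The function $y\mapsto(q+\log y)^q$ is concave for $y\ge1$, so Jensen's inequality gives $\langle\bar X^q\rangle\le[(\Lambda+q)/n]^q$. Since also $\bar X\le C_t$, we conclude that
\be
\E\langle\bar X^q\rangle\le C_t\big(\kappa^{r/2}+n^{-1/4}\big)^q .
\label{thermal}
\ee

Let $\omega_j$ be the $W_1$ distance between the empirical law of $(\tanh\bar h_\alpha,\tanh\bar h'_\alpha)$ over pool $j$ and the true law. Divide $[-1,1]^2$ into $O(n^{1/2})$ squares of side about $n^{-1/4}$. The $\ell^1$ distance between their empirical frequencies and their probabilities has mean at most $Cn^{-1/4}$, by Cauchy--Schwarz. By McDiarmid's inequality it has Gaussian tails on the scale $n^{-1/2}$. Hence
\be
\E\,\omega_j^q\le C_t\,n^{-q/4}.
\label{empirical}
\ee

\subsection{The mixed difference}

Fix the disorder of all the cells, including the fresh boundary fields. Let $\tau_j,\tau'_j$ be the spins that carry $x_j,y_j$. Insert this pair in the cell $\alpha$, with each of the two new edges either intact or broken.

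The logarithm of the ratio between the new and the old weight of $\xi$ is a function of $\tau_j,\tau'_j,h_\alpha(\xi),h'_\alpha(\xi)$, and it is $2$-Lipschitz in each of the two fields. Comparing with its value at $(\bar h_\alpha,\bar h'_\alpha)$, we can write it as a constant plus
\[
Y_j=\eta_j\tau_j+\eta'_j\tau'_j+V_j(\xi),\qquad|V_j|\le2X_\alpha .
\]
Here $\eta_j=\hat u(J,\bar h_\alpha)$, with a fresh coupling $J$, if the edge at $x_j$ is intact. If that edge is broken, $\eta_j$ is a fresh bias. The same holds for $\eta'_j$. The constant and the terms in $\chi$ depend on one pair only, so they cancel in \eqref{term} because $q\ge2$.

The operator $\partial_{x_j}\partial_{y_j}$ is a signed sum over four cases, and the signs add up to zero. In each case we may therefore subtract the same reference, in which $Y_j$ is replaced by $Y^*_j=u\tau_j+u'\tau'_j$ with independent biases $u,u'$. This leaves $4^q$ mixed differences of $\log\langle e^{\sum_jY_j}\rangle$, in which each $Y_j$ is compared with $Y^*_j$.

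In each of the four cases, $(\eta_j,\eta'_j)$ is a Lipschitz function of $(\tanh\bar h_\alpha,\tanh\bar h'_\alpha)$ once the disorder of the new edges is fixed. It would have law $Q\otimes Q$ if the empirical law of the pool were the true one. Since $\alpha$ is uniform in the pool, we can couple $Y_j$ with $Y^*_j$, independently for different $j$, in such a way that for every $\xi$
\[
\E_j\,|Y_j(\xi)-Y^*_j(\xi)|\le\zeta(\xi)\equiv C\max_i\omega_i+2\bar X(\xi).
\]
Here $\E_j$ is the average over the coupling.

Each mixed difference is the integral over $(y_1,\dots,y_q)\in[0,1]^q$ of the joint cumulant of the variables $Y_j-Y^*_j$, in the measure tilted by $\exp\sum_j[Y^*_j+y_j(Y_j-Y^*_j)]$. This tilt has density at most $C_t$. Writing the cumulant in terms of moments, we bound it by
\[
C_t\sum_{\mathcal P}\prod_{I\in\mathcal P}\Big\langle\prod_{j\in I}|Y_j-Y^*_j|\Big\rangle,
\]
where $\mathcal P$ runs over the partitions of $\{1,\dots,q\}$.

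The measure $\langle\cdot\rangle$ does not depend on the couplings just constructed, and each $j$ appears once in each product. Averaging over them therefore gives at most
\[
C_t\sum_{\mathcal P}\prod_{I\in\mathcal P}\langle\zeta^{|I|}\rangle\le C_t\langle\zeta^q\rangle .
\]
By \eqref{thermal} and \eqref{empirical}, the average of \eqref{term} is at most $C_t(\kappa^{r/2}+N^{-1/16})^{t/2}$ in modulus. This proves Lemma~\ref{lem:ends} with
\[
\delta=\min\Big\{\frac1{32},\ \frac{\log(1/\kappa)}{128\log(c-1)}\Big\}.
\]

\end{document}
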